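# The exceptional set for invariable generation of alternating groups by elements of prime order

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Elements $g_1,\dots,g_k$ *invariably generate* a group if they generate it after each is replaced by an arbitrary conjugate. Let $E(X)$ count the $n\le X$ for which $A_n$ is not invariably generated by two elements of prime order. Put
$$L=L(X)=\exp\sqrt{\log X\log\log X}.$$

**Known results.** Shareshian and Woodroofe [SW] showed that the powers of two $n\ge 8$ are exceptions, that $E(X)\le(10^{-28}+o(1))X$, and that $E(X)=o(X)$ under the Riemann hypothesis (RH). The best unconditional bound I know is Teräväinen's [Te]:
$$E(X)\ll XL^{-c}.$$
His generators have orders $p\mid n$ and $r>n/L(n)^2$. The constant $c>0$ is unspecified, and the proof takes $c\le10^{-8}$.

That proof discards the $h^3$-smooth integers and an exceptional set of intervals of length $h$. Even if those intervals covered only $X/h$ integers, it would give just $c=1/\sqrt6-o(1)$. Under RH, optimising the argument of [SW] with Selberg's theorem gives $c=1/\sqrt2-o(1)$.

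**New results.** Call $n$ *good* if $A_n$ is invariably generated by an element of prime order $p\mid n$ and an element of prime order $r>n/L(n)^{8/5}$.

**Theorem 1.**

(a) *Unconditionally, all but at most $XL^{-1/\sqrt3+o(1)}$ integers $n\le X$ are good.*

(b) *Under RH, all but at most $XL^{-1+o(1)}$ integers $n\le X$ are good.*

Pintz [Pi] refers to a recently announced proof of RH. I have not examined it, and I treat RH as a hypothesis. If that proof is accepted, the exponent to beat is $1/\sqrt2$, and (b) beats it unconditionally.

An element of prime order $p$ fixes some $i$-set unless $p\mid\binom ni$. Theorem 1 therefore also improves Teräväinen's corollary on binomial coefficients: outside the same exceptional sets, there are primes $p,r$ such that each $\binom ni$ with $0<i<n$ is divisible by $p$ or $r$.

One ingredient is the following theorem. In its range, it replaces the small exponent in the short-interval theorem of [Te] by $1/2$.

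**Theorem 2.** *Let $T=T(X)$ satisfy $\log T/\log\log X\to\infty$ and $\log T=o(\log X)$. For all $y\in[X/4,X]$ outside a set of measure at most $XT^{-1/2+o(1)}$, at least $T/(\log X)^3$ primes $t\in(T,2T]$ satisfy $tr\in[y-T,y]$ for some prime $r$.*

Theorem 1 improves the exponent of $L$. It does not change the shape of the bound, and I do not obtain a power saving in $X$. With more generators the shape does improve.

**Theorem 3.** *Fix $k\ge3$. The group $A_n$ is invariably generated by $k$ elements of prime order for all $n\le X$, apart from at most*
$$X\exp\left(-(\tfrac14+o(1))(\log X)^{1-1/k}(\log\log X)^{1/k}\right)$$
*exceptions.*

In the other direction, there are many more exceptions than the powers of two.

**Proposition 4.** *For some $c'>0$ and all large $X$, we have $E(X)\ge\exp(c'\log X/\log\log X)$.*

**Method.** As in [GSW] and [Te], we write $n=pm=tr+u$ and use the cycle types $p^m$ and $r^t1^u$. Transitivity is easy to arrange when $tu<p$. Lemma 6 gives a congruence condition that works well beyond this range. A matrix concentration inequality shows that the condition can be met for most $n$ in a short interval. We then double the size of $t$ repeatedly, treating at each stage only the intervals that failed at the previous stage. Finally, we show that smooth numbers cannot concentrate in the intervals that remain.

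## 2. Notation and quoted results

The letters $p,r$ denote primes, $P^+(n)$ is the largest prime factor of $n$, and $n\sim N$ means $N<n\le2N$. We write $A\lesssim B$ if $A\ll_\varepsilon L^\varepsilon B$ for every $\varepsilon>0$. Nontrivial zeros of $\zeta$ are written $\rho=\beta+i\gamma$ and counted with multiplicity. Throughout, $X$ is large. By dyadic decomposition, it suffices to count exceptions in $(X/2,X]$.

**(A) Smooth numbers** [HT, Corollary 1.3]. The number of $n\le x$ with $P^+(n)\le y$ is $\Psi(x,y)=xw^{-(1+o(1))w}$, provided $w=\log x/\log y\to\infty$ and $w\le y^{1/2}$. For $P=L^\lambda$ with $1/2\le\lambda\le3$, we always put
$$\Delta=L^{-1/(2\lambda)}.$$
Thus $\Psi(x,2P)\lesssim x\Delta^\theta$ when $x=X^{\theta+o(1)}$ with $\theta>0$ fixed.

**(B) Mean values** [MV]. For any interval $J$,
$$\int_J\Big|\sum a_nn^{-i\tau}\Big|^2d\tau\ll\sum(|J|+n)|a_n|^2.$$

**(C) Huxley's large values theorem** [IK, Corollary 9.9]. Let $G=\sum|a_n|^2$. If $|\sum_{n\le N}a_nn^{-i\tau}|\ge V$ at $R$ points of $[-2X,2X]$ that are $1$-separated, then
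$$R\ll(GNV^{-2}+G^3NXV^{-6})(\log NX)^{O(1)}.$$

**(D) Large values of $\zeta$** [HB]. The number of $1$-separated points $|\tau|\le2X$ with $|\zeta(\frac12+i\tau)|\ge V$ is $\ll X^2V^{-12}(\log X)^{O(1)}$.

**(E) Zeros near the $1$-line** [Fo]. Zeros with $|\gamma|\le2X$ satisfy $\beta\le1-(\log X)^{-3/4}$. For $\sigma\ge9/10$, the number of them with $\beta\ge\sigma$ is $\ll X^{O((1-\sigma)^{3/2})}(\log X)^{O(1)}$.

**(F) Matrix Chernoff inequality** (a consequence of [Tr, Theorem 1.1]). Let $Z_i$ be finitely many independent positive semidefinite $d\times d$ random matrices. Suppose $\|Z_i\|\le R$ and $\|\sum\mathbb EZ_i\|\le R$ in operator norm. Then for $K\ge1$,
$$\mathbb P\Big(\Big\|\sum Z_i\Big\|\ge KR\Big)\le d(e/K)^K.$$

**(G) Primitive groups** ([LS], in the form of [GSW, Theorem 2.4 and Remark 2.5]). Suppose $n>24$ is not a prime power and is not of the form $(q^d-1)/(q-1)$ with $q\ge2$, $d\ge3$. Let $n=tr+u$ with $r>\sqrt{2n}$ and $3\le u<r$. Then no proper primitive subgroup of $A_n$ contains an element of cycle type $r^t1^u$.

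Only $O(\sqrt X)$ composite $n\le X$ violate the first sentence of (G). Large primes $n$ are good: by Jordan's theorem, an $n$-cycle and an $r$-cycle with $n/2<r\le n-3$ generate $A_n$. **In proving Theorems 1 and 3, we therefore assume that $n$ satisfies the first sentence of (G).**

## 3. A criterion for invariable generation

In this section $n=tr+u$, where $t\ge1$ is an integer, $r>\sqrt{2n}$ and $3\le u<r$. The element $g\in A_n$ has cycle type $r^t1^u$. The first lemma is essentially in [GSW].

**Lemma 5.** *If $(t,u)=1$, every transitive subgroup of $A_n$ containing $g$ equals $A_n$.*

*Proof.* By (G), it suffices to exclude a system of blocks of size $d$ with $1<d<n$.

If $d<r$, a block containing a fixed point of $g$ is fixed pointwise. So $d\mid u$, whence $d\mid tr$ and $d\mid t$.

If $d\ge r$, there are fewer than $r$ blocks, so $g$ preserves each of them. Since $u<r$, each contains exactly $d\bmod r$ fixed points and $\lfloor d/r\rfloor$ cycles of length $r$. So $n/d$ divides both $t$ and $u$.

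Both cases contradict $(t,u)=1$. ∎

**Lemma 6.** *Let $n=pm$ with $p$ odd. Suppose an integer $b\ge1$ satisfies*
$$t\mid bm-1,\qquad bu<p.$$
*Then $g$ and an element of cycle type $p^m$ invariably generate $A_n$.*

*Proof.* Write $bm-1=te$ and put $a=br-ep$. Then
$$at=b(n-u)-p(bm-1)=p-bu>0.$$
So $p=at+bu$ with $a,b\ge1$. In particular $(t,u)=1$.

Take any two elements of the given cycle types. A common invariant set has size $s=ir+j$, with $0\le i\le t$, $0\le j\le u$ and $p\mid s$. Since $br\equiv a\pmod p$, we get $p\mid ai+bj$. But $0\le ai+bj\le p$, so $(i,j)$ is $(0,0)$ or $(t,u)$. The group generated is transitive, and Lemma 5 applies. ∎

## 4. Proof of Theorem 2

We split frequencies according to the size of a short Dirichlet polynomial and use its powers as amplifiers, following [MR] and [MT]. Zeros near the $1$-line are treated pointwise, as in [Te].

Let $\mathcal T$ be the set of primes $t\sim T$. Fix a small $\varepsilon>0$ and put
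$$Q(\tau)=\frac1{|\mathcal T|}\sum_{t\in\mathcal T}t^{-i\tau},\qquad
\mathcal E=\{\tau\in[-X,X]:|Q(\tau)|\ge T^{-1/4+\varepsilon}\}.$$
Let $\mathcal Z$ be the family of zeros whose ordinates lie within $\log^2X$ of $\mathcal E$.

**Lemma 7.** *For each fixed $\eta>0$ there is $\delta=\delta(\varepsilon,\eta)>0$ such that*
$$\sum_{\rho\in\mathcal Z,\ \beta\le1-\eta}X^{2\beta-2}\ll X^{-\delta}.$$

*Proof.* Say that a Dirichlet polynomial has *type* $\ell$ if it is supported on $n\le X^{\ell+o(1)}$ and its coefficients have modulus at most $X^{-\ell+o(1)}$. By the divisor bound, types add in products of boundedly many factors. By (C), a polynomial of type $\ell$ has modulus at least $X^{-g-o(1)}$ at no more than
$$X^{\max(2g,\,1+6g-2\ell)+o(1)}\tag{1}$$
$1$-separated points of $[-2X,2X]$.

We have $|Q'|\le\log2T$. So for each $\rho\in\mathcal Z$ there is $v\in T^{-1}\mathbb Z$, with $|v|\le2\log^2X$, such that $|Q(\gamma+v)|\ge\frac12T^{-1/4+\varepsilon}$. Each unit interval contains $O(\log X)$ of the ordinates. Splitting $\mathcal Z$ into $X^{o(1)}$ families, we may assume that $v$ is the same for all zeros and that the ordinates are $1$-separated.

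For $0\le a\le1$, let $Q_a(\tau)=Q(\tau+v)^j$ with $j=\lfloor a\log X/\log T\rfloor$. Its coefficients have modulus at most $j!/|\mathcal T|^j$. Since $T=X^{o(1)}$ and $(\log X)^j=X^{o(1)}$, it has type $a$, and
$$|Q_a(\gamma)|\ge X^{-a(1/4-\varepsilon)-o(1)}.$$
Applying (1) to $Q_1$ gives $|\mathcal Z|\le X^{1/2-2\varepsilon+o(1)}$. So the zeros with $\beta\le3/4+\varepsilon/2$ contribute at most $X^{-\varepsilon+o(1)}$.

Put $\kappa=\varepsilon/12$ and $\delta'=\min(2\eta\kappa,\varepsilon/5)$. We claim that, for each fixed $s\in[\eta,1/4-\varepsilon/2]$,
$$\#\{\rho\in\mathcal Z:\beta\ge1-s\}\le X^{2s-\delta'+o(1)}.\tag{2}$$
The lemma follows from (2) on cutting the remaining range of $\beta$ into intervals of length at most $\delta'/4$.

To prove (2) we use classical zero detection, and we may assume $|\gamma|\ge\log^2X$. Let $Z=X^{1/2-\kappa}$ and $B(z)=\sum_{d\le X^\kappa}\mu(d)d^{-z}$, and write $\zeta(z)B(z)=\sum b_nn^{-z}$. Mellin inversion and a contour shift give
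$$1+\sum_{X^\kappa<n}b_ne^{-n/Z}n^{-\rho}
=\frac1{2\pi i}\int_{(1/2-\beta)}\zeta(\rho+z)B(\rho+z)\Gamma(z)Z^z\,dz+o(1).$$
On the critical line $B\ll X^{\kappa/2}$. So each zero satisfies at least one of the following.

* **(I)** $|\sum_{n\sim N}b_ne^{-n/Z}n^{-\rho}|\gg1/\log X$ for one of $O(\log X)$ values $N\in[X^\kappa,Z\log^2X]$.
* **(II)** $|\zeta(\frac12+i\gamma')|\gg Z^{1/2-s}X^{-\kappa/2}\ge X^{1/4-s/2-\kappa}$ for some $\gamma'$ with $|\gamma'-\gamma|\le\log^2X$.

By (D), the number of zeros satisfying (II) is at most $X^{6s-1+12\kappa+o(1)}\le X^{2s-\varepsilon+o(1)}$.

In case (I), expand $n^{-\beta}=N^{-\beta}\sum_{h\ge0}(-\beta\log(n/N))^h/h!$. For some $h$, the polynomial
$$C(\tau)=\frac1N\sum_{n\sim N}b_ne^{-n/Z}(\log(n/N))^hn^{-i\tau}$$
satisfies $|C(\gamma)|\gg N^{-s}/\log X$. Necessarily $h\ll\log X$, because $\log2<1$. We may therefore fix $h$ and $N=X^\nu$. Then $C$ has type $\nu$.

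Choose an integer $k\ll1/\kappa$ with $\ell=k\nu\in[3/5,1-\kappa]$. If $\nu\ge3/10$, take $k=2$. Otherwise take the least $k$ with $k\nu\ge3/5$. Set
$$a=\max\big(0,\,1-(2-4s)\ell\big),\qquad g=s\ell+a/4.$$
The polynomial $C^kQ_a$ has type $\ell+a$, and its modulus at our ordinates is at least $X^{-g-o(1)}$. The choice of $a$ gives $1+6g-2(\ell+a)\le2g$, and
$$2g=\max\big(2s\ell,\ 2s-(1-4s)(\ell-\tfrac12)\big)\le2s-\delta'.$$
Now (1) proves (2). ∎

For $Y\ge2$ define
$$\Pi_Y(\tau)=Y^{-2}\sum_k k\Lambda(k)e^{-k/Y}k^{-i\tau}
=\frac1{2\pi i}\int_{(2)}-\frac{\zeta'}{\zeta}(z+i\tau)\Gamma(z+1)Y^{z-1}dz.$$
Moving the contour to $\Re z=-1/2$ gives
$$\Pi_Y(\tau)=\Gamma(2-i\tau)Y^{-i\tau}-\sum_\rho\Gamma(1+\rho-i\tau)Y^{\rho-1-i\tau}+O\big(Y^{-3/2}\log(2+|\tau|)\big).\tag{3}$$
The gamma factors are $O(e^{-|\tau|})$ and $O(e^{-|\gamma-\tau|})$ respectively.

*Proof of Theorem 2.* Let $Y=X/T$. Fix a smooth $\psi\ge0$ supported in $[0,1]$ with integral $1$, and let $\widehat\psi(\xi)=\int\psi(w)e^{-i\xi w}dw$. Put
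$$F(y)=\frac1{|\mathcal T|}\sum_{t\in\mathcal T}\sum_k\Lambda(k)\frac kYe^{-k/Y}\psi\Big(Y\log\frac y{tk}\Big)
=\frac1{2\pi}\int_{\mathbb R}Q(\tau)\Pi_Y(\tau)\widehat\psi(\tau/Y)y^{i\tau}d\tau.$$

Let $\eta>0$ be a small absolute constant. Write $\Pi_Y=G_0+G_1+G_2$, as follows. The function $G_0$ is the first term of (3). The function $G_1$ is $1_{\mathcal E}$ times the contribution of the zeros in $\mathcal Z$ with $\beta>1-\eta$. The function $G_2$ is the remainder. Correspondingly, write $F=F_0+F_1+F_2$.

For $y\in[X/4,X]$, Mellin inversion gives
$$F_0(y)=\frac1{|\mathcal T|}\sum_{t\in\mathcal T}\Big(\frac y{tY}\Big)^2e^{-y/(tY)}+O(1/Y)\gg1.$$
By (E), if $\eta$ is small enough,
$$F_1(y)\ll\sum_{\beta>1-\eta,\ |\gamma|\le2X}Y^{\beta-1}\ll(\log X)^{O(1)}\exp\big(-\tfrac14(\log X)^{1/4}\big)=o(1).$$

On $\mathcal E$ we have
$$G_2(\tau)\ll X^{-1}+\sum_{\rho\in\mathcal Z,\ \beta\le1-\eta}Y^{\beta-1}e^{-|\gamma-\tau|}.$$
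Cauchy–Schwarz and Lemma 7 give $\int_{\mathcal E}|G_2|^2\ll X^{-1}+T^2X^{-\delta}\log X\ll T^{-1}$.

Off $\mathcal E$ we have $G_2=\Pi_Y-G_0$ and
$$|Q(\tau)\widehat\psi(\tau/Y)|\ll T^{-1/4+\varepsilon}(1+|\tau|/Y)^{-1}.$$
For $|\tau|>X$ this uses the decay of $\widehat\psi$. By (B), the integral of $|\Pi_Y-G_0|^2$ over any interval of length $Y$ is $O(\log^2X)$. Plancherel's theorem now gives
$$\int_0^\infty|F_2(y)|^2\frac{dy}y\ll T^{-1/2+2\varepsilon}\log^2X.$$
Hence $F(y)\gg1$ on $[X/4,X]$ outside a set of measure $O(XT^{-1/2+3\varepsilon})$.

Nonzero terms of $F(y)$ have $tk\in[y-T,y]$. Each $t$ therefore supplies at most one term, of size $O(\log X)$. So if $F(y)\gg1$, then $\gg T/\log^2X$ primes $t$ contribute. The $y$ for which a proper prime power $k$ occurs have measure $O(T^2\sqrt X)$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

**Blocks.** Let $T$ be a power of two in the range of Theorem 2. A *$T$-block* is an interval $I=(x,x+8T]$, with $8T\mid x$, that meets $(X/2,X]$. Define
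$$\mathcal G(I)=\{t\in\mathcal T:\ x-8T\le tr\le x-3\text{ for some prime }r\}.$$
For $n\in I$ and $t\in\mathcal G(I)$, we have $n=tr+u$ with $3\le u\le16T$.

Call $I$ *poor* if $|\mathcal G(I)|<T/\log^3X$. In that case every $y\in[x-7T,x-3]$ is exceptional in Theorem 2. Therefore
$$\#\{\text{poor }T\text{-blocks}\}\le XT^{-3/2+o(1)}.\tag{4}$$
Since Theorem 2 holds for every admissible function $T(X)$, this bound is uniform for $L^{1/4}\le T\le L^2$.

## 5. A matrix estimate

Let $L^{1/2}\le P\le L^3$, and let $T$ be a power of two with $\sqrt{P/32}<T\le P^{2/3}$. Put
$$U=8T,\qquad D=\lfloor P/(32T)\rfloor.$$
Then $1\le D<T$ and $DU\le P/4$. For integers $y,n$, define $v(y,n)\in\mathbb R^{\mathcal T}$ by
$$v(y,n)_t=\sum_{b=1}^D\Big(1_{t\mid bn-y}-\frac1t\Big).$$
Define the positive semidefinite matrix
$$M(x)=\sum_{p\sim P}\ \sum_{j=1}^U1_{p\mid x+j}\;v(p,x+j)\,v(p,x+j)^{\mathsf T}.$$

**Lemma 8.** *For each $\varepsilon>0$, we have $\|M(x)\|\le L^\varepsilon D$ for all but $O_\varepsilon(XL^{-10})$ integers $1\le x\le X$.*

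*Proof.* We first study $M(\xi)$, where $\xi$ is uniformly random modulo $\prod_{p\sim P}p\prod_{t\in\mathcal T}t$. Let $K=\lceil\log X\rceil$, and let $\omega(z)$ count the $t\in\mathcal T$ dividing $z$.

Let $\Omega$ be the event that $\omega(b\xi-z)\le K$ for all $1\le b\le D$ and $|z|\le PT$. Since $\sum_{t\in\mathcal T}1/t\le1$,
$$\mathbb P(\Omega^c)\le3DPT/K!\le1/X.$$
We always have $\omega\le T$. So on $\Omega$,
$$\omega(b\xi-z)\le K(1+|z|/P)\qquad(z\in\mathbb Z,\ 1\le b\le D).\tag{5}$$

Condition on values of $(\xi\bmod t)_{t\in\mathcal T}$ for which $\Omega$ holds. This fixes all the vectors $v(y,\xi+j)$. The summands $Z_p$ of $M(\xi)$, indexed by $p$, are then independent.

*Step 1: $\|Z_p\|\le2KD$.* At most one $j\le U$ has $p\mid\xi+j$. For each $t$, at most one $b\le D$ has $t\mid b(\xi+j)-p$, since two would force $t\mid p$. Hence
$$\|v(p,\xi+j)\|^2\le\sum_{b\le D}\omega\big(b\xi-(p-bj)\big)+D^2/T\le2KD.$$

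*Step 2: $\|\sum_p\mathbb EZ_p\|\ll KD$.* Write $e(w)=e^{2\pi iw}$. Fix a nonnegative Schwartz function $\phi$ such that $\phi\ge1$ on $[0,2]$ and $\int\phi(w)e(-\theta w)dw=0$ for $|\theta|>1$. For a unit vector $c\in\mathbb R^{\mathcal T}$, let
$$f_b(z)=\sum_tc_t\Big(1_{t\mid b\xi-z}-\frac1t\Big).$$
By positivity,
$$c^{\mathsf T}\Big(\sum_p\mathbb EZ_p\Big)c\le\frac1P\sum_{y,j\in\mathbb Z}\phi\Big(\frac yP\Big)\phi\Big(\frac jU\Big)\Big|\sum_{b\le D}f_b(y-bj)\Big|^2.\tag{6}$$

Each $f_b$ is a linear combination of functions $e(\theta z)$ with $\theta=h/t$, $t\in\mathcal T$ and $t\nmid h$. Expand the square. By Poisson summation, a term indexed by $(b,\theta)$ and $(b',\theta')$ vanishes unless
$$\|\theta-\theta'\|_{\mathbb R/\mathbb Z}\le1/P,\qquad\|b\theta-b'\theta'\|_{\mathbb R/\mathbb Z}\le1/U.$$
These inequalities imply $\|(b-b')\theta'\|_{\mathbb R/\mathbb Z}\le1/U+D/P<1/(2T)$. That is impossible when $0<|b-b'|<T$. So only the terms with $b=b'$ survive.

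Since $b/P\le1/U$, we have $1+|z|/P\le(1+|z+bj|/P)(1+|j|/U)$. Thus
$$\sum_j\phi\big((z+bj)/P\big)\phi(j/U)\ll U(1+|z|/P)^{-3}.$$
By Cauchy–Schwarz and (5),
$$f_b(z)^2\ll K(1+|z|/P)\sum_{t\mid b\xi-z}c_t^2+\frac1T.$$
Each $b$ therefore contributes $\ll UKP/T\ll KP$ to the double sum in (6). This proves Step 2.

*Step 3: passing to integers.* Apply (F) with $R=C_0KD$ for a suitable constant $C_0$. Including the event $\Omega^c$, we obtain
$$\mathbb P\big(\|M(\xi)\|\ge C_0K^2D\big)\le2/X.$$
The entries of $v(p,n)$ lie in $[-1,1]$, so always $\operatorname{tr}M\le PT$. For fixed $k$ it follows that
$$\mathbb E\operatorname{tr}\big(M(\xi)^k\big)\ll_kT(K^2D)^k.$$

The function $\operatorname{tr}(M(x)^k)$ is a linear combination of $P^{O(k)}$ indicator functions of residue classes, with coefficients of modulus at most $1$. Its mean over $1\le x\le X$ thus differs from the expectation above by $O(P^{O(k)}/X)=o(1)$. By Markov's inequality, the number of $x$ with $\|M(x)\|>L^\varepsilon D$ is $\ll_kXT(K^2L^{-\varepsilon})^k$. Take $k=\lceil14/\varepsilon\rceil$. ∎

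## 6. Smooth numbers in a family of blocks

The next lemma uses the variance of a divisor-sum majorant. This is a familiar device in sieving short intervals; see [Ma].

**Lemma 9.** *Let $P=L^\lambda$ with $1/2\le\lambda\le3$, and let $U=8T\le P$. In any $H$ distinct $T$-blocks, the number of $n\in(X/2,X]$ with $P^+(n)\le2P$ is*
$$\lesssim HU\Delta^{1/2}+(HX)^{1/2}\Delta^{1/4}.$$

*Proof.* Let $\mathcal D$ be the set of $d\in(\sqrt X/P^2,\,2\sqrt X/P]$ with $P^+(d)\le2P$. Every integer being counted has a divisor in $\mathcal D$. By (A),
$$\sigma:=\sum_{d\in\mathcal D}1/d\lesssim\Delta^{1/2}.$$
Let $d_2$ be the divisor function. Hölder's inequality, with $\sum_{d\le X}d_2(d)^k/d\ll_k(\log X)^{2^k}$ for arbitrarily large fixed $k$, gives
$$\sum_{d,d'\in\mathcal D}\frac1{[d,d']}\ll\log X\sum_{d\in\mathcal D}\frac{d_2(d)}d\lesssim\Delta^{1/2}.$$

Put $N_d(y)=\sum_{j=1}^{2U}1_{d\mid y+j}$ and $N=\sum_{d\in\mathcal D}N_d$. Over a full period, the mean of $N_dN_{d'}$ is
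$$\frac{\#\{1\le j,j'\le2U:\ (d,d')\mid j-j'\}}{[d,d']}\le\frac{4U^2}{dd'}+\frac{2U}{[d,d']}.$$
So the covariance of $N_d$ and $N_{d'}$ is at most $2U/[d,d']$.

The product $(N_d-2U/d)(N_{d'}-2U/d')$ is a combination of $O(U^2)$ indicators of residue classes with bounded coefficients. Summing over $1\le y\le X$ therefore gives
$$\sum_{y\le X}(N(y)-2U\sigma)^2\lesssim UX\Delta^{1/2}+U^2|\mathcal D|^2\ll UX\Delta^{1/2}.\tag{7}$$
The last step uses $|\mathcal D|^2\le4X/P^2$ and $U/P^2\le1/P\le\Delta^{1/2}$.

The count in a block $(x,x+U]$ is at most $N(y)$ for each of the $U$ integers $y\in(x-U,x]$. Average over these $y$, sum over the blocks, and apply Cauchy–Schwarz with (7). The total is
$$\lesssim HU\sigma+U^{-1}(HU)^{1/2}(UX\Delta^{1/2})^{1/2},$$
as required. ∎

## 7. Proof of Theorem 1(a)

Put $c=1/\sqrt3$. Call $n\in(X/2,X]$ *bad* if it is not good. All blocks below have $T\le L^{8c/3}$. Since $8c/3<8/5$, the primes $r$ they supply are large enough for the definition of good. Lemma 6 gives:

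$(*)$ *Let $n=pm$ lie in a $T$-block $I$, with $p>P$. If $t\mid bm-1$ for some $t\in\mathcal G(I)$ and some $1\le b\le P/(16T)$, then $n$ is good.*

**The initial scale.** For $L^{\sqrt3/2}\le P\le L^{4c}$, let $T_0$ be the largest power of two with $32T_0^2\le P$. Suppose that $n=pm$ with $p>P$, and that the $T_0$-block $I$ of $n$ is not poor.

Since $m$ has $O(\log X)$ prime factors, some $t\in\mathcal G(I)$ does not divide $m$. The inverse of $m$ modulo $t$ has a representative $1\le b\le2T_0\le P/(16T_0)$. By $(*)$, $n$ is good. So every bad $n$ with $P^+(n)>P$ lies in a poor $T_0$-block.

Taking $P=L^{4c}$ in this statement and using (4), we find $\lesssim XL^{-c}$ bad $n$ with $P^+(n)>L^{4c}$. By (A), there are $\lesssim XL^{-c}$ integers $n\le X$ with $P^+(n)\le L^{\sqrt3/2}$.

It remains to count the bad $n$ with $P^+(n)\sim P$, for $O(\log X)$ values
$$P=L^\lambda,\qquad\sqrt3/2\le\lambda\le4c.$$
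Let $T_1$ be the largest power of two not exceeding $P^{2/3}$. Blocks at different scales are nested, and the $T_0$-block of such an $n$ is poor. So one of the following holds.

1. For some power of two $T\in(T_0,T_1]$, the $T/2$-block of $n$ is poor and its $T$-block is not.
2. The $T_1$-block of $n$ is poor.

**Case 1.** Fix $T$ and use the notation of Section 5. The blocks $(x,x+U]$ with $\|M(x)\|>L^\varepsilon D$ contain $O_\varepsilon(XL^{-8})$ integers in total, and we discard them.

Let $I$ be a remaining block that is not poor, and write $\mathcal G=\mathcal G(I)$. Suppose $I$ contains $s$ bad integers with $P^+(n)\sim P$. Take one of them and write $n=pm$ with $p=P^+(n)$. By $(*)$, no $t\in\mathcal G$ divides $bn-p=p(bm-1)$ for any $1\le b\le D$. So $v(p,n)_t=-D/t$ for all $t\in\mathcal G$. Hence
$$s\Big(\frac{D|\mathcal G|}{2T}\Big)^2\le1_{\mathcal G}^{\mathsf T}M(x)1_{\mathcal G}\le L^\varepsilon D|\mathcal G|.$$
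It follows that $s\ll L^\varepsilon(\log X)^3T^2/P$.

By (4), only $\lesssim XT^{-3/2}$ of the $T$-blocks contain a poor $T/2$-block. Sum over $T$ and recall that $\varepsilon$ is arbitrary. Case 1 contributes
$$\lesssim XT_1^{1/2}/P\le XP^{-2/3}\le XL^{-c}.$$

**Case 2.** Apply Lemma 9 with $U=8T_1\asymp P^{2/3}$ and $H\lesssim XT_1^{-3/2}\asymp X/P$. The contribution is
$$\lesssim X\big(\Delta^{1/2}P^{-1/3}+\Delta^{1/4}P^{-1/2}\big)
=XL^{-\frac1{4\lambda}-\frac\lambda3}+XL^{-\frac1{8\lambda}-\frac\lambda2}.$$
The AM–GM inequality gives $\frac1{4\lambda}+\frac\lambda3\ge c$. The function $\frac1{8\lambda}+\frac\lambda2$ increases for $\lambda\ge1/2$ and equals $c$ at $\lambda=\sqrt3/2$. So both terms are at most $XL^{-c}$. ∎

## 8. Proof of Theorem 1(b)

Assume RH, and let $\vartheta$ be Chebyshev's function. Selberg's theorem, in the form given in [SV], states that for $1\le h\le X$,
$$\int_{X/4}^X(\vartheta(y+h)-\vartheta(y)-h)^2dy\ll hX\log^2X.\tag{8}$$

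Let $P=L^\lambda$ with $1/2\le\lambda\le1$. Cover $(X/2,X]$ by consecutive intervals $I=(x,x+h]$ with $h=\lfloor P/3\rfloor$.

Suppose $I$ contains a bad $n$ with $P^+(n)>P$. By Lemma 6 with $t=b=1$, there is no prime in $[x-2h,x-3]$. The range $y\in[x-2h,x-h-3]$ then contributes $\gg h^3$ to (8). These ranges are disjoint, so the number of such intervals is
$$H\lesssim X/P^2.\tag{9}$$

Taking $P=L$ shows that $\lesssim X/L$ bad $n$ have $P^+(n)>L$. By (A), $\lesssim X/L$ integers $n\le X$ have $P^+(n)\le L^{1/2}$. It remains to treat the sets $S=\{n\in(X/2,X]:P^+(n)\sim P\}$.

Define $a_n\ge0$ by
$$\sum_na_nn^{-i\tau}=P\,\Pi_P(\tau)\sum_{m\le X/P,\ P^+(m)\le2P}m^{-i\tau}.$$
Then $a_n\gg1$ for $n\in S$. By (A), the sum over $m$ has $\lesssim\Delta X/P$ terms. By (3) and RH,
$$\Pi_P(\tau)\ll e^{-|\tau|}+P^{-1/2}\log X\qquad(|\tau|\le X).$$

Let $V=X/P$ and $\operatorname{sinc}w=(\sin w)/w$. Fejér's identity reads
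$$\frac1V\int_{-V}^V\Big(1-\frac{|\tau|}V\Big)\Big|\sum a_nn^{-i\tau}\Big|^2d\tau
=\sum_{n,n'}a_na_{n'}\operatorname{sinc}^2\Big(\frac V2\log\frac n{n'}\Big).$$
The kernel is nonnegative, and it is $\gg1$ when $n,n'$ lie in the same interval $I$. Applying (B) to the sum over $m$, we obtain
$$\sum_I|S\cap I|^2\lesssim\frac PX\Big(\Delta^2X^2+P\cdot\frac XP\cdot\frac{\Delta X}P\Big)=X(P\Delta^2+\Delta).$$

By (9) and Cauchy–Schwarz, the number of bad $n\in S$ is
$$\lesssim X\big(\Delta P^{-1/2}+\Delta^{1/2}P^{-1}\big)
=XL^{-\frac1{2\lambda}-\frac\lambda2}+XL^{-\frac1{4\lambda}-\lambda}\le2X/L,$$
where the last step is AM–GM. Summing over dyadic $P$ completes the proof. ∎

## 9. More generators, and the lower bound

*Proof of Theorem 3.* Put
$$w=\Big(\frac{\log X}{\log\log X}\Big)^{1/k},\qquad y_i=\exp(w^i\log\log X),\qquad W=\frac{\log X}w=\log y_{k-1}.$$
We must bound the number of exceptions by $Xe^{-(1/4+o(1))W}$.

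By (A), all but $Xe^{-(1-1/k+o(1))W}$ integers $n\le X$ have a prime factor $p_1>y_1$. Set $u_1=0$.

For $2\le i\le k-1$, we require a prime $p_i\sim y_i$ and an integer $0\le u_i<y_{i-1}$ with $p_i\mid n-u_i$. We use the large sieve [IK, Theorem 7.14]. It states that the number of $n\le X$ avoiding $\nu(p)$ residue classes modulo each prime $p$ is $O(X/J)$, where
$$J=\sum_{d\le\sqrt X}\mu^2(d)\prod_{p\mid d}\frac{\nu(p)}{p-\nu(p)}.$$
Let $\pi_i$ be the number of primes $p\sim y_i$. Keep only those $d$ that are products of $j=\lfloor\log X/(2\log2y_i)\rfloor$ such primes. This gives
$$J\ge\binom{\pi_i}j\Big(\frac{y_{i-1}}{2y_i}\Big)^j\ge\Big(\frac{y_{i-1}}{\log^3X}\Big)^j=e^{(1/2+o(1))W}.$$
So the requirement fails for an acceptable number of $n$.

Let $T$ be the largest power of two with $64T^2\le y_{k-1}$. By (4), the poor $T$-blocks contain at most $Xe^{-(1/4+o(1))W}$ integers. For each remaining $n$, with $T$-block $I$, choose $t\in\mathcal G(I)$ not dividing $n(n-u_{k-1})$. Write $n=tr+u$ with $3\le u\le16T$. Then $t$ divides neither $u$ nor $u-u_{k-1}$.

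For $i<k$, let $g_i$ be any element of order $p_i$ with exactly $u_i$ fixed points. Let $g_k$ be any element of type $r^t1^u$. A common invariant set has size $s=ar+b$ with $0\le a\le t$ and $0\le b\le u$. Also $s\equiv b'\pmod{p_{k-1}}$ for some $0\le b'\le u_{k-1}$. Multiplying this congruence by $t$ gives
$$p_{k-1}\mid a(u_{k-1}-u)+t(b-b').$$
Since $u_{k-1}<y_{k-2}\le T$, the integer on the right has modulus at most $64T^2<p_{k-1}$. So it vanishes, and $t\mid a$.

Passing to the complement if necessary, we may assume $a=0$. Then $s=b=b'\le u_{k-1}$. If $s\le u_i$ with $i\ge2$, then $s<p_{i-1}$. The set then consists of fixed points of $g_{i-1}$, so $s\le u_{i-1}$. By descent, $s\le u_1=0$. The group generated is transitive, and Lemma 5 applies. ∎

*Proof of Proposition 4.* Let $y=\frac15\log X$ and $N=\prod_{p\le y}p$. Consider the $2^{\pi(y)}$ integers $n=(Nd)^2$ with $d\mid N$. Each satisfies $y^2<n\le X$, has exactly the primes up to $y$ as its prime factors, and has $n-1$ composite. We show that each is an exception.

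Suppose $g,h$, of prime orders $p,r$, invariably generate $A_n$. Since $A_n$ is transitive on subsets of each size, $g$ and $h$ have no invariant sets of a common size $s$ with $0<s<n$. So one of them, say $g$, has no fixed points. Then $p\le y$, and $g$ has invariant sets of every size up to $n$ that is divisible by $p$.

Let $h$ have cycle type $r^t1^u$. Among any $p$ integers, some nonempty subcollection has sum divisible by $p$. Hence $t+u\le p$. If $u=0$, then $n=tr\le y^2$, which is false. So $u\ge1$ and $t<p$.

If a prime $q$ divides $t$, then $q<p$, so $q\mid n$ and $q\mid u$. Then $h$ has an invariant set of size $n/q$, a multiple of $p$. This is impossible, so $t=1$ and $r=n-u>y$.

A prime factor of $u$ would be at most $y$. It would divide $n$, and hence $r$, which is impossible. So $u=1$ and $n-1$ is prime, a contradiction. ∎
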